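\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\D{\mathcal D}
\newcommand\A{\mathcal A}
\newcommand\G{\mathcal G}
\newcommand\Q{\mathcal Q}
\newcommand\Sp{\mathcal S}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Median differences and the one-sided $C_p$ problem]{One-sided median differences and the one-sided $C_p$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. We prove that the $C_p^+$ condition of Riveros and de la Torre is necessary and sufficient for one-sided singular integrals to be controlled in $L^p(w)$ by the one-sided maximal function. It is also necessary and sufficient for the one-sided Fefferman--Stein inequality. In both cases, sufficiency was previously known under the stronger condition $C_q^+$ with $q>p$. Our bounds are linear in the $C_p^+$ constant, which is optimal. As part of the proof, we obtain a John--Nirenberg inequality for functions whose one-sided median differences need not be bounded, and a pointwise sparse bound in which every average is taken strictly to the right of the point. We also show that a weak type estimate for a single nondegenerate operator implies $C_p^+$, and we give examples separating $C_p^+$ from $C_q^+$ and from $C_p$.
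\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Two basic tools of weighted harmonic analysis are the inequalities of Coifman--Fefferman \cite{CF} and Fefferman--Stein \cite{FS},
\begin{equation}
\label{eq_two}
\|Tf\|_{L^p(w)} \le C\|Mf\|_{L^p(w)}
\qquad\text{and}\qquad
\|Mf\|_{L^p(w)} \le C\|f^\sharp\|_{L^p(w)}.
\end{equation}
Here $T$ is a singular integral, $M$ is the Hardy--Littlewood maximal operator, and $f^\sharp$ is the sharp maximal function. Both hold for $A_\infty$ weights, but also for many others. Muckenhoupt \cite{Mu} found a necessary condition for the first one, in the case of the Hilbert transform: there exist $C,\epsilon>0$ such that
\[
w(E) \le C\left(\frac{|E|}{|I|}\right)^\epsilon \int_\R (M\chi_I)^p\,w
\]
for every interval $I$ and every measurable $E\subset I$. He called this the $C_p$ condition and conjectured that it is sufficient. Sawyer \cite{S1} proved that $C_q$ is sufficient when $q>p>1$, and Yabuta \cite{Y} obtained the corresponding results for the second inequality. Further progress was made in \cite{KM,L2,C,CLRT}, and the conjecture was settled recently by Lerner and Ombrosi \cite{LO}.

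On the real line there is a parallel theory, begun in \cite{S2,MT,AFM}, for operators whose value at $x$ depends only on the values of $f$ to the right of $x$. The roles of $Mf$ and $f^\sharp$ are played by
\[
M^+f(x) = \sup_{h>0}\frac1h\int_x^{x+h}|f|,
\qquad
f^\sharp_+(x) = \sup_{h>0}\frac1h\int_x^{x+h}\bigl(f-f_{(x+h,x+2h)}\bigr)^+,
\]
where $f_I$ is the average of $f$ over $I$. Let $T$ be a Calder\'on--Zygmund operator whose kernel $K(x,y)$ vanishes for $y<x$, and let $T_*$ be its maximal truncation (see Definition \ref{def_CZ}). Write $L^\infty_c$ for the space of bounded functions with compact support. The one-sided forms of \eqref{eq_two} are
\begin{align}
\label{eq_CF}
\|Tf\|_{L^p(w)}+\|T_*f\|_{L^p(w)} &\le C\|M^+f\|_{L^p(w)}, && f\in L^\infty_c,\\
\label{eq_FS}
\|M^+f\|_{L^p(w)} &\le C\|f^\sharp_+\|_{L^p(w)}, && 0\le f\in L^\infty_c.
\end{align}
Throughout, $1<p<\infty$, and a \emph{weight} is a locally integrable function $w\ge0$ such that
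\begin{equation}
\label{eq_tail}
\int_{-\infty}^0\frac{w(x)}{(1+|x|)^p}\,dx<\infty.
\end{equation}
If \eqref{eq_tail} fails, then $\|M^+f\|_{L^p(w)}=\infty$ for every nonzero $f$.

Riveros and de la Torre \cite{RT} introduced the class $C_p^+$. It consists of the weights for which there exist $C,\epsilon>0$ such that, for all $a<b<c$ and all measurable $E\subset(a,b)$,
\begin{equation}
\label{eq_Cp}
w(E) \le C\left(\frac{|E|}{c-b}\right)^\epsilon\int_\R (M^+\chi_{(a,c)})^p\,w.
\end{equation}
They proved the following analogue of Sawyer's theorem.

\begin{theorem}
\label{thm_RT}
If $w\in C_q^+$ for some $q>p$, then \eqref{eq_CF} holds for one-sided singular integrals with standard convolution kernels.
\end{theorem}

The analogue of Yabuta's theorem is due to Lorente, Mart\'in-Reyes and Rivera-R\'ios \cite{LMR}.

\begin{theorem}
\label{thm_LMR}
If $w\in C_q^+$ for some $q>p$, then \eqref{eq_FS} holds. Conversely, if \eqref{eq_FS} holds, then $w\in C_p^+$.
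\end{theorem}

These results leave open whether $C_p^+$ itself is sufficient, which is the one-sided form of Muckenhoupt's problem. The two-sided theory does not answer this question. Although $C_p^+\subset C_p$, the right-hand sides in \eqref{eq_two} are too large: for the $C_p^+$ weight $e^x$, they are infinite for every nonzero $f\in L_c^\infty$. Moreover, \eqref{eq_CF} and \eqref{eq_FS} fail for some bounded $C_p$ weights (see Example \ref{ex2}).

In this paper, we solve the one-sided problem. The constant $[w]_{C_p^+}$ and the notion of a nondegenerate operator are given in Definitions \ref{def_Cp} and \ref{def_CZ}.

\begin{theorem}
\label{thm_main}
Let $1<p<\infty$ and let $w$ be a weight. The following statements are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item $w\in C_p^+$.
\item Every one-sided Calder\'on--Zygmund operator $T$ satisfies \eqref{eq_CF}.
\item Some nondegenerate one-sided Calder\'on--Zygmund operator $T$ satisfies
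\[
\|Tf\|_{L^{p,\infty}(w)}\le C\|M^+f\|_{L^p(w)},\qquad f\in L_c^\infty.
\]
\item Inequality \eqref{eq_FS} holds.
\end{enumerate}
In this case, \eqref{eq_CF} holds with constant $C(T,p)[w]_{C_p^+}$, and \eqref{eq_FS} holds with constant $C(p)[w]_{C_p^+}$.
\end{theorem}

Our starting point is an idea of Goksan and Uriarte-Tuero \cite{GU}. Let $M_s(u,I)$ denote the $s$-median of $u$ over $I$, and let $I^-$ and $I^+$ be the left and right halves of $I$. In their study of distance weights, which follows the two-sided work \cite{PU}, they showed that a uniform bound on $M_t(u,I^-)-M_s(u,I^+)$, for a single pair $s<t$, implies a John--Nirenberg inequality. We use their stopping time without assuming any uniform bound. Define
\[
D_{s,t}u(x) = \sup_{I=(a,b),\ a\ge x}\ \frac{b-a}{b-x}\bigl(M_t(u,I^-)-M_s(u,I^+)\bigr)^+ .
\]

\begin{theorem}
\label{thm_JN}
Let $0<s<t<1$. There exist $C,\alpha>0$, depending only on $s$ and $t$, with the following property. If $I$ is a bounded interval and $u:\R\to[0,\infty)$ is a measurable function which vanishes to the right of $I$, then
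\[
|\{x\in I: u(x)>\lambda D_{s,t}u(x)\}|\le Ce^{-\alpha\lambda}|I|,\qquad \lambda>0.
\]
\end{theorem}

From Theorem \ref{thm_JN} we derive a pointwise bound for $T_*$. Let $\D$ be the family of dyadic intervals. The \emph{shadow} of $J=[a,a+\ell)\in\D$ is the interval
\[
J^\flat=[a-3\ell,\,a-\ell).
\]
For $\Sp\subset\D$, let
\[
\A_\Sp f=\sum_{J\in\Sp}|f|_J\,\chi_{J^\flat}.
\]
Given $f$, we say that $J$ has \emph{level} $k\in\Z$ if $2^{k-1}<|f|_J\le2^k$. We call $\Sp$ \emph{$f$-sparse} if, for all $k\in\Z$ and $R\in\D$, the intervals of $\Sp$ of level $k$ contained in $R$ have total length at most $24|R|$.

\begin{theorem}
\label{thm_dom}
Let $T$ be a one-sided Calder\'on--Zygmund operator, let $f\in L_c^\infty$ be supported in $(-2^n,2^n)$, and let $I_0$ be $[-2^n,0)$ or $[0,2^n)$. Then there is an $f$-sparse family $\Sp$ such that $T_*f\le C(T)\A_\Sp f$ a.e.\ on $I_0$.
\end{theorem}

The weight enters through the following estimate.

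\begin{theorem}
\label{thm_sparse}
If $w\in C_p^+$, $f\in L_c^\infty$, and $\Sp$ is $f$-sparse, then
\[
\|\A_\Sp f\|_{L^p(w)}\le C(p)[w]_{C_p^+}\|M^+f\|_{L^p(w)}.
\]
\end{theorem}

There are two main difficulties in the proof of Theorem \ref{thm_main}. The first is to find a suitable domination. The usual sparse bounds \cite{La,L1} involve values of $f$ on both sides of $x$, so they cannot be compared with $M^+f(x)$. A one-sided local oscillation formula was given in \cite{RV}. Lerner \cite{L3} recently proved a bilinear one-sided sparse bound for $T$, which leads to averages over adjacent intervals and to the one-sided $A_2$ theorem. Condition \eqref{eq_Cp} uses up an interval $(b,c)$ to the right of $E$, so we want a gap between the place where $w$ is measured and the place where $f$ is averaged. Theorem \ref{thm_dom} provides this gap. Its proof must sum exceptional sets over all heights of $T_*f$, because $M^+f$ has no useful lower bound on an interval. This is where $s<t$ is used. Wherever the median differences are small compared with a height $\tau$, the function takes values close to $\tau$ on a fixed proportion of each stopping interval, and these sets are disjoint for different heights.

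The second difficulty is that each use of \eqref{eq_Cp} produces a tail integral over a half-line. When $q>p$, the tails are summed using their extra decay. When $q=p$, there is no extra decay, and a single concentrated piece of $f$ may be counted at arbitrarily many scales. We remove a family of intervals whose contribution is pointwise at most a multiple of $M^+f$, and we show that the mass of $f$ decays along chains of the remaining intervals (Lemma \ref{lem_deep}). Their tails then add up to a sum of the same form as the one being estimated (Lemma \ref{lem_tails}), which can be absorbed.

Our proofs do not use Theorem \ref{thm_RT}, Theorem \ref{thm_LMR} or \cite{LO}, and we claim nothing new about the two-sided problem. The table summarizes the results for $1<p<\infty$.

\medskip
{\renewcommand{\arraystretch}{1.25}
\begin{center}
\footnotesize
\begin{tabular}{|c||c|c|}
\hline
Inequality & Earlier sufficient condition & Characterization\\
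\hline\hline
Two-sided Coifman--Fefferman & $C_q$, $q>p$ \cite{S1} & $C_p$ \cite{LO}\\
\hline
One-sided Coifman--Fefferman & $C_q^+$, $q>p$ \cite{RT} & $C_p^+$ (Theorem \ref{thm_main})\\
\hline
One-sided Fefferman--Stein & $C_q^+$, $q>p$ \cite{LMR} & $C_p^+$ (Theorem \ref{thm_main})\\
\hline
\end{tabular}
\end{center}}
\medskip

Section \ref{sec_prelim} contains notation and preliminary lemmas. In Section \ref{sec_dom}, we prove Theorems \ref{thm_JN} and \ref{thm_dom}. In Section \ref{sec_sparse}, we prove Theorem \ref{thm_sparse}, and in Section \ref{sec_main}, we prove Theorem \ref{thm_main}. The examples in Section \ref{sec_ex} show that Theorem \ref{thm_main} covers weights outside every $C_q^+$ with $q>p$, and that its linear bounds are optimal.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Intervals and maximal functions}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $p$ and $T$ but not on $f$ or $w$, unless stated otherwise. The left endpoint of an interval $I$ is $a_I$. Dyadic intervals have the form $[2^kj,2^k(j+1))$ with $j,k\in\Z$, and inclusions between them need not be strict. For $Q\in\D$ and $m\in\Z$, let $Q\dotplus m$ be the translate of $Q$ by $m|Q|$. Thus $x\in J^\flat$ if and only if $J=Q\dotplus2$ or $J=Q\dotplus3$ for some $Q\in\D$ containing $x$. In particular, each point lies in exactly two shadows at each scale.

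We shall use two covering facts:
\begin{align}
\label{eq_cover1}
(-\infty,a_J-|J|)&\subset\bigcup_{R\in\D,\ R\supset J}R^\flat, && J\in\D,\\
\label{eq_cover2}
(x,x+3|Q_0|)&\subset\bigcup_{Q\in\D,\ x\in Q\subset Q_0}(Q\dotplus2)\cup(Q\dotplus3), && x\in Q_0\in\D.
\end{align}
Both hold because the sets attached to an interval and to its parent overlap or abut.

Let $M^-$ be the mirror image of $M^+$. We recall the rising sun lemma of F.~Riesz.

\begin{lemma}
\label{lem_sun}
Let $0\le g\in L^1(\R)$ and $\rho>0$. The set $\{M^+g>\rho\}$ is open, and $g\le\rho$ a.e.\ outside it. Each of its components $(a,b)$ is bounded and satisfies
\[
\int_a^bg=\rho(b-a),\qquad \int_x^bg\ge\rho(b-x),\qquad \int_b^{b+h}g\le\rho h
\]
for all $x\in(a,b)$ and $h>0$. The mirror statement holds for $M^-$.
\end{lemma}

Consequently $|\{M^\pm g>\rho\}|\le\|g\|_1/\rho$, and the uncentered maximal function satisfies $|\{Mg>\rho\}|\le2\|g\|_1/\rho$. We also need the truncated maximal function
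\[
H_\ell g(x)=\sup_{r\ge\ell}\frac1r\int_x^{x+r}|g|,\qquad \ell>0.
\]
Enlarging the interval of integration gives
\begin{equation}
\label{eq_H}
H_\ell g(y)\le\Bigl(1+\frac{y-x}{\ell}\Bigr)H_\ell g(x),\qquad x\le y.
\end{equation}

\subsection{\texorpdfstring{$C_p^+$}{Cp+} weights}

For $a<c$, let
\[
\Theta(a,c)=\int_\R(M^+\chi_{(a,c)})^p\,w=\int_{-\infty}^c\min\Bigl(1,\frac{c-a}{c-x}\Bigr)^pw(x)\,dx.
\]
By \eqref{eq_tail}, this is finite, and so is $\|M^+f\|_{L^p(w)}$ for every $f\in L_c^\infty$. Clearly,
\begin{equation}
\label{eq_trivial}
w(E)\le\Theta(a,c)\qquad\text{for } E\subset(a,c).
\end{equation}
In \cite{RT,LMR}, condition \eqref{eq_Cp} is imposed only when $c-b<b-a$. This defines the same class. Indeed, if $c-b\ge b-a$, then replacing $a$ with $b-2(c-b)$ increases $\Theta(a,c)$ by a factor of at most $3^p$.

\begin{definition}
\label{def_Cp}
Let $w$ be a weight. The inequalities below are required for all $a<b<c$ and all measurable $E\subset(a,b)$ with $0<|E|<c-b$.
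\begin{enumerate}[label=\upshape(\alph*)]
\item $[w]_{C_p^+}$ is the least $W\ge1$ such that $w(E)\le2\bigl(\frac{|E|}{c-b}\bigr)^{1/W}\Theta(a,c)$, and it is $\infty$ if there is no such $W$.
\item $w$ satisfies the \emph{logarithmic condition with constant $W\ge1$} if
\[
w(E)\le W^{1/2}\Bigl(\log\frac{c-b}{|E|}\Bigr)^{-1/2}\Theta(a,c).
\]
\end{enumerate}
\end{definition}

Taking a weighted geometric mean of \eqref{eq_Cp} and \eqref{eq_trivial}, we see that $w\in C_p^+$ if and only if $[w]_{C_p^+}<\infty$. The normalization is modelled on the two-sided estimate of Canto \cite{C}. Since $2e^{-y}\le y^{-1/2}$ for $y>0$, every $w\in C_p^+$ satisfies the logarithmic condition with constant $[w]_{C_p^+}$.

For $J\in\D$, we abbreviate
\[
\Theta_J=\Theta\bigl(a_J-3|J|,\ a_J-\tfrac12|J|\bigr).
\]
Note that $w(J^\flat)\le\Theta_J$.

\subsection{Carleson sequences}

A nonnegative sequence $(\alpha_J)_{J\in\D}$ is \emph{$A$-Carleson} if $\sum_{J\subset R}\alpha_J|J|\le A|R|$ for all $R\in\D$. A subfamily of $\D$ is $A$-Carleson if its indicator is.

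\begin{lemma}
\label{lem_carleson}
Let $(\alpha_J)$ be $1$-Carleson and let $v=\sum_J\alpha_J\chi_{J^\flat}$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $w$ satisfies the logarithmic condition with constant $W$, then, for all $\lambda>0$,
\[
\int(v-\lambda)^+w\lesssim(W/\lambda)^{1/2}\sum_J\alpha_J\Theta_J.
\]
\item If $W=[w]_{C_p^+}<\infty$, then $\int v^{2p}w\lesssim W^{2p-1}\sum_J\alpha_J\Theta_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that only finitely many $\alpha_J$ are nonzero. Let $\gamma_Q=\alpha_{Q\dotplus2}+\alpha_{Q\dotplus3}$. If $Q\subset R$, then each of $Q\dotplus2$ and $Q\dotplus3$ lies in one of $R,\dots,R\dotplus3$, so $(\gamma_Q)$ is $8$-Carleson. By Chebyshev's inequality, the maximal $Q\subset R$ with $\sum_{Q\subset Q'\subset R}\gamma_{Q'}>16$ cover at most half of $R$. Iterating inside them, we get
\[
\Bigl|\Bigl\{\sum_{Q\subset R}\gamma_Q\chi_Q>16n\Bigr\}\Bigr|\le2^{-n}|R|,\qquad n\in\Z_{\ge0}.
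\]
Let
\[
v_J=\sum_{|L|\le|J|}\alpha_L\chi_{L^\flat}=\sum_{|Q|\le|J|}\gamma_Q\chi_Q,
\qquad
E_{J,\lambda}=\{x\in J^\flat:v_J(x)>\lambda\}.
\]
Since $J^\flat$ consists of two dyadic intervals of length $|J|$, we have $|E_{J,\lambda}|\le4\cdot2^{-\lambda/16}|J|$. Apply Definition \ref{def_Cp} with $a=a_J-3|J|$, $b=a_J-|J|$ and $c=a_J-\frac12|J|$, and use \eqref{eq_trivial} when $\lambda\le96$. Under the hypotheses of (a) and (b), respectively, this gives
\begin{equation}
\label{eq_carl}
w(E_{J,\lambda})\lesssim(W/\lambda)^{1/2}\Theta_J
\qquad\text{and}\qquad
w(E_{J,\lambda})\lesssim2^{-\lambda/(16W)}\Theta_J.
\end{equation}

Now add the terms of $v(x)$ in order of increasing length. The partial sum ending with $J$ is at most $v_J(x)$. Telescoping, we obtain
\[
(v-\lambda)^+\le\sum_J\alpha_J\chi_{E_{J,\lambda}}
\qquad\text{and}\qquad
v^{2p}\le2p\sum_J\alpha_Jv_J^{2p-1}\chi_{J^\flat}.
\]
Integrating against $w$ and using \eqref{eq_carl} proves both parts.
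\end{proof}

\subsection{One-sided singular integrals}

\begin{definition}
\label{def_CZ}
A \emph{one-sided Calder\'on--Zygmund operator} is a bounded linear operator $T$ on $L^2(\R)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for $f\in L_c^\infty$ and a.e.\ $x\notin\operatorname{supp}f$, where $K(x,y)=0$ for $y<x$, $|K(x,y)|\le C_K/|x-y|$, and
\[
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le\frac1{|x-y|}\,\omega\Bigl(\frac{|h|}{|x-y|}\Bigr)
\]
for $|h|\le\frac12|x-y|$. Here $\omega$ is a modulus of continuity with $\int_0^1\omega(r)\,dr/r<\infty$. We set
\[
T_*f(x)=\sup_{\epsilon>0}\Bigl|\int_{x+\epsilon}^\infty K(x,y)f(y)\,dy\Bigr|.
\]
We call $T$ \emph{nondegenerate} if there exists $c_0>0$ such that, for all $x\in\R$ and $r>0$, some $y\ge x+r$ satisfies $|K(x,y)|\ge c_0/r$.
\end{definition}

The last notion is adapted from Hyt\"onen \cite{H}. An example is the Weyl fractional integral of order $\mathrm i=\sqrt{-1}$, whose kernel is a constant multiple of $(y-x)^{-1+\mathrm i}$ for $y>x$.

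We use two classical facts, valid for all Calder\'on--Zygmund operators with Dini kernels (see \cite[Chapter 8]{Gr} and \cite{HRT}): $T_*$ is of weak type $(1,1)$ with respect to Lebesgue measure, and
\begin{equation}
\label{eq_TT}
|Tf|\le T_*f+C(T)|f|\quad\text{a.e.}
\end{equation}

\begin{lemma}
\label{lem_kernel}
If $g\in L_c^\infty$ and $x,z\in[a,a+\ell]$, then
\[
T_*g(x)\le T_*(g\chi_{[a,a+2\ell)})(x)+T_*g(z)+C(T)H_\ell g(a+2\ell).
\]
\end{lemma}

\begin{proof}
Given $\epsilon>0$, split the integral of $K(x,y)g(y)$ over $(x+\epsilon,\infty)$ at $d=\max(x+\epsilon,a+2\ell)$. The part over $(x+\epsilon,d)$ is bounded by the first term on the right. The part over $(d,\infty)$ is bounded by
\[
T_*g(z)+\int_{a+2\ell}^\infty|K(x,y)-K(z,y)|\,|g(y)|\,dy.
\]
Use the size estimate for $y\le a+3\ell$, and the smoothness estimate on each set $2^j\ell<y-a-2\ell\le2^{j+1}\ell$, $j\ge0$. The last integral is then at most $\bigl(2C_K+2\sum_{j\ge0}\omega(2^{-j})\bigr)H_\ell g(a+2\ell)$.
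\end{proof}

\subsection{Medians}

For a real-valued measurable function $u$, a bounded interval $I$ and $0<s<1$, let
\[
M_s(u,I)=\sup\{\lambda\in\R:|\{x\in I:u(x)<\lambda\}|\le s|I|\}.
\]
This is a real number which is nondecreasing in $s$. The definition gives
\begin{gather}
\label{eq_med1}
|\{x\in I:u(x)>M_s(u,I)\}|\le(1-s)|I|,\\
\label{eq_med2}
|\{x\in I:u(x)>\tau\}|<(1-s)|I|\quad\implies\quad M_s(u,I)\le\tau.
\end{gather}
The function $D_{s,t}u$ is measurable, since each set $\{D_{s,t}u>\lambda\}$ is a union of intervals of positive length.

\section{Median differences and pointwise domination}
\label{sec_dom}

This section involves no weights. We prove Theorems \ref{thm_JN} and \ref{thm_dom}, followed by a pointwise bound for $M^+f$ in terms of $f^\sharp_+$.

Fix $0<s<t<1$ and write $Du=D_{s,t}u$. Choose $\sigma$, $\rho$ and an integer $m\ge2$ such that
\[
1-t<\sigma<\rho<1-s,\qquad \theta:=\frac{1-t+1/m}{\rho}<1.
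\]
We call an interval $(a,b)$ \emph{$\tau$-light} if $|\{u>\tau\}\cap(x,b)|\le\rho(b-x)$ for all $x\in(a,b)$. This is the property of the stopping intervals in \cite{GU}, where it is expressed through minimal medians; that construction was in turn inspired by \cite{MT}. The next lemma is a version of their iteration in which the median differences are controlled only at the points being counted.

\begin{lemma}
\label{lem_light}
Let $u:\R\to\R$ be measurable, let $\lambda>0$, and let $(a,b)$ be $\tau$-light. Then, for all $n\in\Z_{\ge0}$,
\[
|\{y\in(a,b):u(y)>\tau+nm^2\lambda,\ Du(y)\le\lambda\}|\le\theta^n(b-a).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$, and let $x\in(a,b)$ satisfy $Du(x)\le\lambda$. It suffices to estimate the part of the set lying in $(x,b)$, since we may then let $x$ tend to the infimum of such points.

Divide $(x,b)$ into $m$ equal intervals $I_1,\dots,I_m$, listed from left to right. By lightness and \eqref{eq_med2}, we have $M_s(u,I_m)\le\tau$. Since $Du(x)\le\lambda$, we also have
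\[
M_s(u,I_j)\le M_t(u,I_j)\le M_s(u,I_{j+1})+m\lambda,\qquad 1\le j<m.
\]
Hence $M_t(u,I_j)\le\tau':=\tau+m^2\lambda$ for all $j<m$. By \eqref{eq_med1}, the set $E=\{u>\tau'\}\cap(x,b)$ satisfies
\[
|E|\le(1-t+1/m)(b-x)=\theta\rho(b-x).
\]

Let $U=\{M^-\chi_E>\rho\}$. By Lemma \ref{lem_sun}, $U$ contains almost all of $E$, and $|U|\le\theta(b-x)$. The function $M^-\chi_E$ vanishes on $(-\infty,x]$, and by lightness it is at most $\rho$ on $[b,\infty)$. Thus $U\subset(x,b)$. The right endpoint of a component of $U$ does not belong to $U$, so every component is $\tau'$-light. Applying the induction hypothesis to each component, we get
\[
|\{y\in(x,b):u(y)>\tau'+(n-1)m^2\lambda,\ Du(y)\le\lambda\}|\le\theta^{n-1}|U|\le\theta^n(b-a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_JN}]
We may assume that $I$ is open. We claim that, for all $\tau,\eta>0$ and $n\ge1$,
\begin{equation}
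\label{eq_band}
|\{y\in I:u>\tau+nm^2\eta,\ Du\le\eta\}|\le C\theta^n|\{y\in I:\tau<u\le\tau+\eta\}|,
\end{equation}
where $C$ depends only on $s$ and $t$.

Let $E=\{u>\tau\}\cap I$. The components of $\{M^+\chi_E>\sigma\}$ cover almost all of $E$ and do not extend to the right of $I$. Let $(a,b)$ be one of them, let $x\in(a,b)\cap I$ satisfy $Du(x)\le\eta$, and put $h=b-x$. By Lemma \ref{lem_sun},
\begin{equation}
\label{eq_JN1}
|E\cap(x,b)|\ge\sigma h,\qquad |E\cap(b,b+r)|\le\sigma r\quad(r>0).
\end{equation}
Since $u$ vanishes to the right of $I$, the second inequality and \eqref{eq_med2} give $M_s(u,(b,b+h))\le\tau$. Hence $M_t(u,(x,b))\le\tau+\eta$. By \eqref{eq_med1} and the first inequality in \eqref{eq_JN1},
\begin{equation}
\label{eq_JN2}
|\{y\in(x,b):\tau<u\le\tau+\eta\}|\ge\bigl(\sigma-(1-t)\bigr)h.
\end{equation}

Let $E'=E\cap(x,\infty)$. The components of $\{M^-\chi_{E'}>\rho\}$ lie in $(x,\infty)$, are $\tau$-light, and cover almost all of $E'$. If such a component $(a',b')$ satisfies $a'<b<b'$, then Lemma \ref{lem_sun} and \eqref{eq_JN1} give
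\[
\rho(b'-b)\le\rho(b'-a')=|E'\cap(a',b')|\le h+\sigma(b'-b).
\]
So the components meeting $(x,b)$ have total length at most $h+h/(\rho-\sigma)$. By Lemma \ref{lem_light} and \eqref{eq_JN2}, inequality \eqref{eq_band} holds with $(x,b)$ in place of $I$. Let $x$ tend to the infimum of the admissible points of $(a,b)\cap I$, and sum over the components $(a,b)$. This proves \eqref{eq_band}.

Now take $\tau=2^k$ and $\eta=2^k/(nm^2)$ for $k\in\Z$. If $y\in I$ satisfies $u(y)>4nm^2Du(y)$, then $y$ belongs to the set on the left of \eqref{eq_band} for the $k$ with $2^{k+1}<u(y)\le2^{k+2}$. The sets on the right are disjoint for different $k$. Therefore,
\[
|\{y\in I:u(y)>4nm^2Du(y)\}|\le C\theta^n|I|,\qquad n\ge1,
\]
which implies the theorem.
\end{proof}

We apply Theorem \ref{thm_JN} to $T_*g$. The result is a one-sided form of the local estimates of \cite{K,OPR}.

\begin{lemma}
\label{lem_local}
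Let $T$ be a one-sided Calder\'on--Zygmund operator. There exists $B=B(T)$ such that, whenever $g\in L_c^\infty$ vanishes outside a bounded interval $I$,
\[
|\{x\in I:T_*g(x)>BM^+g(x)\}|\le|I|/256.
\]
\end{lemma}

\begin{proof}
The function $u=T_*g$ is finite a.e.\ and vanishes to the right of $I$. Take $s=\frac14$ and $t=\frac12$. By Theorem \ref{thm_JN}, it suffices to show that $Du\lesssim M^+g$.

Let $J=(a,a+\ell)$. By \eqref{eq_med1}, there exists $z\in J^+$ with $u(z)\le M_s(u,J^+)$. By the weak type $(1,1)$ of $T_*$, we have $T_*(g\chi_{[a,a+2\ell)})\lesssim H_\ell g(a)$ outside a set of measure less than $(1-t)|J^-|$. Lemma \ref{lem_kernel}, \eqref{eq_H} and \eqref{eq_med2} now give
\[
M_t(u,J^-)-M_s(u,J^+)\le C(T)H_\ell g(a).
\]
For $x\le a$, we have $\frac{\ell}{a+\ell-x}H_\ell g(a)\le M^+g(x)$ by \eqref{eq_H}. Thus $Du\lesssim M^+g$.
\end{proof}

The following recursion is modelled on those of Lacey \cite{La} and Lerner \cite{L1}, with Lemma \ref{lem_local} in place of the weak type estimate.

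\begin{proof}[Proof of Theorem \ref{thm_dom}]
For $I\in\D$, let $\tilde I=[a_I,a_I+4|I|)$. Note that $T_*f=T_*(f\chi_{\tilde I_0})$ on $I_0$, and that $\tilde P\subset\tilde I$ whenever $P\subset I$.

\underline{Step 1}: The stopping intervals. Given $I\in\D$, let $g=f\chi_{\tilde I}$ and
\[
E=\{x\in\tilde I:T_*g(x)>BM^+g(x)\}.
\]
By Lemma \ref{lem_local}, $|E|\le|I|/64$. The \emph{successors} of $I$ are the maximal dyadic $P\subset I$ such that
\[
|E\cap(P\cup(P\dotplus1))|>|P|/8.
\]
They cover almost all of $E\cap I$. They lie in $\{M\chi_E>1/16\}$, so their total length is at most $|I|/2$. The parent of a successor $P$ fails the stopping condition, so $|E\cap(P\dotplus1)|\le|P|/4$.

Let $P$ be a successor, let $x\in P$, and put $h=H_{|P|}g(x)$. The function $g_1=g\chi_{(P\dotplus1)\cup(P\dotplus2)}$ satisfies $\|g_1\|_1\le3|P|h$, so $|\{M^+g_1>6h\}|\le|P|/2$. Hence there exists $z\in(P\dotplus1)\setminus E$ with $M^+g_1(z)\le6h$. By \eqref{eq_H},
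\[
M^+g(z)\le\max\bigl(M^+g_1(z),H_{|P|}g(z)\bigr)\le6h,
\]
so $T_*g(z)\le6Bh$. Lemma \ref{lem_kernel} with $a=a_P$ and $\ell=2|P|$, together with \eqref{eq_H}, gives
\begin{equation}
\label{eq_rec}
T_*(f\chi_{\tilde I})(x)\le T_*(f\chi_{\tilde P})(x)+C(T)H_{|P|}(f\chi_{\tilde I})(x),\qquad x\in P.
\end{equation}
At almost every point of $I$ outside the successors, we have $T_*(f\chi_{\tilde I})\le BM^+(f\chi_{\tilde I})$.

Let $\mathcal F$ consist of $I_0$, its successors, their successors, and so on. This family is $2$-Carleson. Almost every $x\in I_0$ lies in only finitely many of its members, say $I_0\supsetneq\dots\supsetneq I_N$. With the convention $|I_{N+1}|=0$, iteration of \eqref{eq_rec} gives, for a.e.\ such $x$,
\begin{equation}
\label{eq_blocks}
T_*f(x)\lesssim\sum_{j=0}^N\ \sup_{|I_{j+1}|<r\le4|I_j|}\frac1r\int_x^{x+r}|f|.
\end{equation}

\underline{Step 2}: Separating the averages from $x$. For $Q\in\D$, let $q(Q)=\max(|f|_{Q\dotplus2},|f|_{Q\dotplus3})$. Then $q(Q)=0$ if $Q\supset I_0$. For $Q\subset I_0$, let $\pi(Q)$ be the smallest member of $\mathcal F$ containing $Q$, and put
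\[
q_l=\sup\{q(Q):x\in Q\subset I_0,\ \pi(Q)=I_l\},\qquad 0\le l\le N.
\]
Let $|I_{j+1}|<r\le4|I_j|$. If $x\in Q\subset I_0$ and $|Q|\le r$, then $\pi(Q)=I_l$ for some $l\ge j-2$. For a given $l$, these intervals $Q$ have total length at most $2\min(r,|I_l|)\le2^{j+2-l}r$. By \eqref{eq_cover2},
\[
\frac1r\int_x^{x+r}|f|\le\frac2r\sum_{Q\ni x,\ |Q|\le r}|Q|\,q(Q)\le8\sum_{l\ge j-2}2^{j-l}q_l.
\]
Summing over $j$ in \eqref{eq_blocks}, we get $T_*f(x)\lesssim\sum_lq_l$.

\underline{Step 3}: The family $\Sp$. For each $I\in\mathcal F$, $e\in\{2,3\}$ and $k\in\Z$, select the maximal intervals among those $Q$ for which $\pi(Q)=I$ and $Q\dotplus e$ has level $k$. Let $\Sp$ consist of all the resulting intervals $Q\dotplus e$. Then $q_l$ is at most twice the sum of $|f|_{Q\dotplus e}$ over the selected pairs $(Q,e)$ with $x\in Q$ and $\pi(Q)=I_l$. Distinct pairs with $x\in Q$ give distinct intervals $Q\dotplus e$, and the shadows of these contain $x$. Hence $\sum_lq_l\le2\A_\Sp f(x)$.

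It remains to check that $\Sp$ is $f$-sparse. Fix $k$, $e$ and $R'\in\D$. The selected intervals $Q$ with a given $\pi(Q)$ are disjoint. If $Q\subset R'$, then either $\pi(Q)\subset R'$ or $\pi(Q)=\pi(R')$. So the selected $Q\subset R'$ have total length at most $3|R'|$. If $Q\dotplus e\subset R$, then $Q$ lies in $R$ or in one of its three left neighbours. Counting both values of $e$, we obtain the bound $2\cdot4\cdot3|R|=24|R|$.
\end{proof}

The last lemma of this section reduces \eqref{eq_FS} to Theorem \ref{thm_sparse}. As in \eqref{eq_band}, small one-sided oscillation forces the function into a thin band of values on a large part of an interval.

\begin{lemma}
\label{lem_sharp}
Let $0\le f\in L_c^\infty$ and $0<\gamma\le10^{-3}$. There is an $f$-sparse family $\Sp$ such that
\[
M^+f\le2\gamma^{-1}f^\sharp_++C\gamma\,\A_\Sp f,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
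For $n\in\Z$, let $\tau_n=(1+200\gamma)^n$ and $G_n=\{M^+f>\tau_n,\ f^\sharp_+\le\gamma\tau_n\}$. Given $x\in G_n$, let $(a,b)$ be the component of $\{M^+f>\tau_n\}$ containing $x$, and put $h=b-x$. By Lemma \ref{lem_sun}, $f_{(b,b+h)}\le\tau_n\le f_{(x,b)}$. Hence
\[
\int_x^b|f-\tau_n|\le2\int_x^b(f-\tau_n)^+\le2\int_x^b(f-f_{(b,b+h)})^+\le2\gamma\tau_nh.
\]
Choose $Q\in\D$ with $x\in Q$ and $h/8<|Q|\le h/4$, and let $J=Q\dotplus2$. Then $x\in J^\flat$, $J\subset(x,b)$, and
\begin{equation}
\label{eq_whitney}
|J|\le b-y<8|J|\qquad\text{for all }y\in J.
\end{equation}
The average of $|f-\tau_n|$ over $J$ is at most $16\gamma\tau_n$. Thus $f_J\ge\tau_n/2$, and
\[
E_J=\{y\in J:|f(y)-\tau_n|\le48\gamma\tau_n\}
\]
has measure at least $\frac23|J|$. Let $\Sp_n$ be the family of intervals $J$ obtained from all $x\in G_n$, and let $\Sp=\bigcup_n\Sp_n$.

The bands $[(1-48\gamma)\tau_n,(1+48\gamma)\tau_n]$ are pairwise disjoint. So the families $\Sp_n$ are pairwise disjoint, and a point $y\in E_J$ determines $n$. It then determines $b$, and \eqref{eq_whitney} leaves at most three choices of $J$. It follows that $\Sp$ is $\frac92$-Carleson, and in particular $f$-sparse.

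Suppose that $M^+f(x)>2\gamma^{-1}f^\sharp_+(x)$. Then $x\in G_n$ whenever $\frac12M^+f(x)\le\tau_n<M^+f(x)$. The number of such $n$ is at least a constant multiple of $1/\gamma$, and each contributes a different term of size at least $\frac14M^+f(x)$ to $\A_\Sp f(x)$. Hence $M^+f(x)\le C\gamma\A_\Sp f(x)$.
\end{proof}

\section{The weighted estimate for sparse sums}
\label{sec_sparse}

In this section, we prove Theorem \ref{thm_sparse}. Fix $0\le f\in L_c^\infty$, and write
\[
\mu(J)=\int_Jf,\qquad X=\int_\R(M^+f)^pw<\infty.
\]
All intervals in this section are dyadic unless their endpoints are displayed.

\begin{definition}
\label{def_adm}
A nonnegative sequence $(\beta_J)_{J\in\D}$ is \emph{$A$-admissible} if
\begin{equation}
\label{eq_adm}
\sum_{J\subset R,\ f_J\le\lambda}\beta_J|J|\le A\lambda^p|R|\qquad\text{for all }R\in\D,\ \lambda>0.
\end{equation}
It is \emph{$A$-packed} if, in addition,
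\begin{equation}
\label{eq_packed}
\sum_{J\subset R}\beta_J|J|^p\le A\mu(R)^p\qquad\text{for all }R\in\D.
\end{equation}
\end{definition}

Taking $R=J$ and letting $\lambda\downarrow f_J$ in \eqref{eq_adm}, we see that $\beta_J\le Af_J^p$. The first lemma converts the tails of a packed sequence into an admissible sequence.

\begin{lemma}
\label{lem_tails}
If $(\beta_J)$ is $A$-packed, then there is a $C(p)A$-admissible sequence $(\gamma_R)$ such that
\[
\sum_J\beta_J\Theta_J\le\sum_R\gamma_Rw(R^\flat).
\]
If $\beta_J=0$ for $|J|<\ell$, then $\gamma_R=0$ for $|R|<\ell/2$.
\end{lemma}

\begin{proof}
For each $J$, choose a dyadic child $J'$ with $f_{J'}\ge f_J$. Whichever child is chosen, its shadow contains $[a_J-|J|,a_J-\frac12|J|)$. If $R\supset J$ and $x\in R^\flat$, then $a_J-\frac12|J|-x\ge\frac12|R|$. By \eqref{eq_cover1}, it follows that
\[
\Theta_J\le w((J')^\flat)+5^p\sum_{R\supset J}\Bigl(\frac{|J|}{|R|}\Bigr)^pw(R^\flat).
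\]
Put $\beta'_{J'}=\beta_J$, and $\beta'_R=0$ if $R$ is not a chosen child. Let
\[
\tilde\beta_R=|R|^{-p}\sum_{J\subset R}\beta_J|J|^p,\qquad \gamma_R=\beta'_R+5^p\tilde\beta_R.
\]
Only the admissibility of $(\gamma_R)$ remains to be proved. Since $f_{J'}\ge f_J$, applying \eqref{eq_adm} to the parent of $R$ shows that $(\beta'_R)$ is $A$-admissible.

Fix $\lambda>0$ and $R_0\in\D$. We must show that
\begin{equation}
\label{eq_tails1}
\sum_{R\subset R_0,\ f_R\le\lambda}\tilde\beta_R|R|\lesssim A\lambda^p|R_0|.
\end{equation}
By passing to the maximal intervals in this sum, we may assume that $f_{R_0}\le\lambda$. Let $\{F\}$ be the maximal subintervals of $R_0$ with $f_F>2\lambda$. Then $f_F\le4\lambda$ and $\sum_F|F|\le\frac12|R_0|$. Let $\mathcal C$ be the family of subintervals of $R_0$ contained in no $F$. Every $J\in\mathcal C$ satisfies $f_J\le2\lambda$. Since $p>1$,
\begin{align*}
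\sum_{R\in\mathcal C}\tilde\beta_R|R|
&=\sum_{J\subset R_0}\beta_J|J|^p\sum_{R\in\mathcal C,\ R\supset J}|R|^{1-p}\\
&\lesssim\sum_{J\in\mathcal C}\beta_J|J|+\sum_F|F|^{1-p}\sum_{J\subset F}\beta_J|J|^p\\
&\le A(2\lambda)^p|R_0|+A(4\lambda)^p\sum_F|F|
\lesssim A\lambda^p|R_0|,
\end{align*}
where the second inequality uses \eqref{eq_adm} and \eqref{eq_packed}. The remaining intervals in \eqref{eq_tails1} lie inside the intervals $F$, so the maximal ones among them have total length at most $\frac12|R_0|$. Repeating the argument in each of these and summing a geometric series, we obtain \eqref{eq_tails1}.
\end{proof}

An admissible sequence need not be packed. We next identify intervals on which it is. Suppose that $f_J>0$. The \emph{excess} of $J$ is the integer $i\ge0$ such that
\[
2^if_J\le H_{|J|}f(a_J)<2^{i+1}f_J.
\]
Let $\D_{k,i}$ be the family of intervals of level $k$ and excess $i$. By \eqref{eq_H}, we have $H_{|J|}f(a_J)\le4M^+f$ on $J^\flat$. Hence
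\begin{equation}
\label{eq_Omega}
J^\flat\subset\Omega_{k+i}:=\{8M^+f>2^{k+i}\}\qquad\text{for }J\in\D_{k,i}.
\end{equation}
We call $J\in\D_{k,i}$ \emph{deep} if there is an interval $L$ of level $k$ such that $L^\flat\cap J^\flat\ne\emptyset$ and $|L|\ge2^{i+4}|J|$. Otherwise, $J$ is \emph{shallow}. Let $\G_i$ be the family of deep intervals of excess $i$, of all levels.

\begin{lemma}
\label{lem_deep}
Let $k\in\Z$ and $i\in\Z_{\ge0}$.
\begin{enumerate}[label=\upshape(\alph*)]
\item Each point lies in the shadows of at most $2i+8$ shallow intervals of $\D_{k,i}$.
\item For every $R\in\D$, we have $\sum_{J\in\G_i,\ J\subset R}\mu(J)^p\lesssim(i+1)\mu(R)^p$.
\end{enumerate}
In particular, the restriction of an $A$-admissible sequence to $\G_i$ is $C(p)(i+1)A$-packed.
\end{lemma}

\begin{proof}
(a) If two shallow intervals of $\D_{k,i}$ have intersecting shadows, then the ratio of their lengths is less than $2^{i+4}$. So at most $i+4$ scales occur, with at most two intervals at each.

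(b) Suppose that $J\subset J_1$ both belong to $\G_i$ and that $\mu(J_1)<2\mu(J)$. We claim that
\begin{equation}
\label{eq_chain}
|J_1|<2^{i+6}|J|.
\end{equation}
Let $L$ be an interval which shows that $J$ is deep, and let $x\in L^\flat\cap J^\flat$. Then
\[
a_L>x+|L|\ge a_J-3|J|+|L|>a_J,\qquad a_L+|L|\le x+4|L|<a_J+4|L|.
\]
Thus $L\subset(a_{J_1},\,a_{J_1}+|J_1|+4|L|)$. Since $L$ and $J$ have the same level and $J_1$ has excess $i$,
\[
\tfrac12f_J|L|<\mu(L)<2^{i+1}f_{J_1}(|J_1|+4|L|)<2^{i+2}f_J\frac{|J|}{|J_1|}(|J_1|+4|L|).
\]
Dividing by $\frac12f_J|L|$, we get
\[
1<2^{i+3}\frac{|J|}{|L|}+2^{i+5}\frac{|J|}{|J_1|}\le\frac12+2^{i+5}\frac{|J|}{|J_1|},
\]
which is \eqref{eq_chain}.

It follows that, for each $n\in\Z$, a point lies in at most $i+6$ intervals $J\in\G_i$ with $2^{n-1}<\mu(J)\le2^n$. Therefore,
\begin{align*}
\sum_{J\in\G_i,\ J\subset R}\mu(J)^p
&=\int_Rf(y)\sum_{J\in\G_i,\ y\in J\subset R}\mu(J)^{p-1}\,dy\\
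&\le(i+6)\mu(R)\sum_{n:\ 2^{n-1}<\mu(R)}2^{n(p-1)}
\lesssim(i+1)\mu(R)^p.
\end{align*}
The last assertion follows from (b), since $\beta_J|J|^p\le A\mu(J)^p$.
\end{proof}

We now carry out the absorption. We assume only the logarithmic condition, because the result will also be used to prove necessity in Theorem \ref{thm_main}.

\begin{proposition}
\label{prop_embed}
Suppose that $w$ satisfies the logarithmic condition with constant $W$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $(\beta_J)$ is $A$-admissible, then $\sum_J\beta_Jw(J^\flat)\lesssim AWX$.
\item If $(\beta_J)$ is $A$-packed, then $\sum_J\beta_J\Theta_J\lesssim AWX$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (b) follows from (a) and Lemma \ref{lem_tails}. To prove (a), fix a dyadic length $\ell$. Let $\Lambda$ be the supremum of $\sum_J\beta_Jw(J^\flat)$ over all $1$-admissible sequences which vanish for $|J|<\ell$. It suffices to prove that $\Lambda\lesssim WX$, uniformly in $\ell$.

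First, we check that $\Lambda<\infty$. We have $\Lambda\le\sum_{|J|\ge\ell}f_J^pw(J^\flat)$. Apart from finitely many, the nonzero terms come from $J=[0,2^j)$ or $J=[-2^j,0)$ with $j\ge0$. Each such term is at most $\|f\|_1^p2^{-jp}w([-2^{j+2},-2^j))$, and these numbers are summable by \eqref{eq_tail}.

Let $(\beta_J)$ be one of the sequences in the definition of $\Lambda$. By Lemmas \ref{lem_deep} and \ref{lem_tails}, the sum $\sum_{J\in\G_i}\beta_J\Theta_J$ is at most $\sum_R\gamma_Rw(R^\flat)$, where $(\gamma_R)$ is $C(p)(i+1)$-admissible and vanishes for $|R|<\ell/2$. The terms with $|R|\ge\ell$ contribute $\lesssim(i+1)\Lambda$. The terms with $|R|=\ell/2$ contribute $\lesssim(i+1)X$, because $\gamma_R\lesssim(i+1)f_R^p$, $f_R\le4M^+f$ on $R^\flat$, and each point lies in two of these shadows. Thus
\begin{equation}
\label{eq_embed1}
\sum_{J\in\G_i}\beta_J\Theta_J\lesssim(i+1)(\Lambda+X).
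\end{equation}

For $J$ of level $k$, let $\alpha_J=2^{-kp}\beta_J$. By \eqref{eq_adm}, the restriction of $(\alpha_J)$ to any one level is $1$-Carleson; in particular, $\alpha_J\le1$. Let
\[
v_{k,i}=\sum_{J\in\D_{k,i}\cap\G_i}\alpha_J\chi_{J^\flat},\qquad \lambda_i=2^iBW,
\]
where $B\ge1$ will be chosen below. By \eqref{eq_Omega} and Lemma \ref{lem_deep}(a),
\[
\sum_{J\in\D_{k,i}}\alpha_J\chi_{J^\flat}\le(2i+8+\lambda_i)\chi_{\Omega_{k+i}}+(v_{k,i}-\lambda_i)^+.
\]
Multiply by $2^{kp}w$, integrate, and sum over $k$ and $i$. Using $\sum_k2^{kp}w(\Omega_{k+i})\lesssim2^{-ip}X$, Lemma \ref{lem_carleson}(a) and \eqref{eq_embed1}, we get
\begin{align*}
\sum_J\beta_Jw(J^\flat)
&\lesssim\sum_{i\ge0}(2i+8+\lambda_i)2^{-ip}X+\sum_{i\ge0}(2^iB)^{-1/2}\sum_{J\in\G_i}\beta_J\Theta_J\\
&\lesssim BWX+B^{-1/2}(\Lambda+X).
\end{align*}
Here the first series converges because $p>1$. Hence $\Lambda\le C(p)\bigl(BWX+B^{-1/2}\Lambda\bigr)$. Choosing $B=B(p)$ large and using $\Lambda<\infty$, we conclude that $\Lambda\lesssim WX$.
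\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sparse}]
We may assume that $f\ge0$. Let $W=[w]_{C_p^+}$. Summing over the levels $k$ with $2^{k-1}<\lambda$ shows that the sequence equal to $f_J^p$ on $\Sp$ and to $0$ elsewhere is $C(p)$-admissible. By Lemma \ref{lem_deep} and Proposition \ref{prop_embed}(b),
\begin{equation}
\label{eq_sp1}
\sum_{J\in\Sp\cap\G_i}f_J^p\,\Theta_J\lesssim(i+1)WX.
\end{equation}
Let
\[
v_{k,i}=\sum_{J\in\Sp\cap\D_{k,i}\cap\G_i}\chi_{J^\flat},\qquad Z=\sup_{k,i}2^{k-i/2}v_{k,i}^2.
\]
Applying Lemma \ref{lem_carleson}(b) to $v_{k,i}/24$ and then using \eqref{eq_sp1}, we obtain
\begin{equation}
\label{eq_sp2}
\int Z^pw\le\sum_{k,i}2^{kp-ip/2}\int v_{k,i}^{2p}w
\lesssim W^{2p-1}\sum_i2^{-ip/2}\sum_{J\in\Sp\cap\G_i}f_J^p\,\Theta_J\lesssim W^{2p}X.
\end{equation}
On the other hand, $2^kv_{k,i}\le2^{k/2+i/4}Z^{1/2}$. By \eqref{eq_Omega} and Lemma \ref{lem_deep}(a),
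\[
\A_\Sp f\le\sum_{i\ge0}\ \sum_{k:\ 2^{k+i}<8M^+f}\bigl((2i+8)2^k+2^{k/2+i/4}Z^{1/2}\bigr)
\lesssim M^+f+(Z\,M^+f)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{eq_sp2} now give $\|\A_\Sp f\|_{L^p(w)}\lesssim WX^{1/p}$.
\end{proof}

\section{\texorpdfstring{$C_p^+$}{Cp+} is equivalent to the one-sided inequalities}
\label{sec_main}

In this section, we prove Theorem \ref{thm_main}. For necessity, we follow the plan of \cite{Mu,S1,Y,LMR}: test functions give a logarithmic estimate, which then improves to a power estimate. Here the improvement comes from Proposition \ref{prop_embed}. In the next three lemmas, implicit constants may depend on $w$.

Given a bounded set $E$ of positive measure and $j\ge1$, let $\Q_j$ be the family of maximal $Q\in\D$ such that $|E\cap Q|>8^{-j}|Q|$. Each $\Q_j$ covers almost all of $E$, and its members satisfy $|Q|<8^j|E|$. Every member of $\Q_j$ lies in some $R\in\Q_{j+1}$. Since $|E\cap R|\le2\cdot8^{-j-1}|R|$, the members of $\Q_j$ inside $R$ have total length at most $|R|/4$. Hence the families $\Q_j$ are pairwise disjoint and their union is $2$-Carleson. The translates $Q\dotplus2$ of all their members form a $6$-Carleson family.

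\begin{lemma}
\label{lem_improve}
If $w$ satisfies the logarithmic condition, then $w\in C_p^+$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a $6$-Carleson family of subintervals of an interval $(a,c)$, and let $f=\chi_{(a,c)}$. The indicator of $\mathcal F$ is $6$-admissible, since $f_J=1$ for $J\in\mathcal F$. Applying the Carleson condition to the maximal members of $\mathcal F$ inside $R$ gives $\sum_{J\in\mathcal F,\,J\subset R}|J|\le6\mu(R)$, so the indicator is $6^p$-packed. By Proposition \ref{prop_embed}(b), there exists $C_0=C_0(p,w)$ such that
\begin{equation}
\label{eq_FW}
\sum_{J\in\mathcal F}\Theta_J\le C_0\Theta(a,c).
\end{equation}

Now let $a<b<c$ and $E\subset(a,b)$ with $|E|>0$. Let $N$ be the largest integer such that $8^{N+1}|E|\le c-b$. By \eqref{eq_trivial}, we may assume that $N\ge1$. Put
\[
\Psi_j=\sum_{Q\in\Q_j}\Theta_{Q\dotplus2},\qquad \Sigma_j=\Psi_1+\dots+\Psi_j.
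\]
Since $Q\subset(Q\dotplus2)^\flat$, we have $w(E)\le\Sigma_1$. If $Q\in\Q_j$ with $j\le N$, then $Q$ meets $(a,b)$ and $|Q|<(c-b)/8$, so $Q\dotplus2\subset(a,c)$. Thus $\Sigma_N\le C_0\Theta(a,c)$ by \eqref{eq_FW}.

If $R\in\Q_j$, $l<j$, and $Q\in\Q_l$ lies in $R$, then $|Q|\le|R|/4$. So $Q\dotplus2$ lies in $(a_R-|R|,a_R+\frac32|R|)$, which is the interval defining $\Theta_{R\dotplus2}$. Applying \eqref{eq_FW} in this interval and summing over $R$, we get $\Sigma_{j-1}\le C_0\Psi_j$. Hence $\Sigma_j\ge(1+1/C_0)\Sigma_{j-1}$, and
\[
w(E)\le C_0(1+1/C_0)^{1-N}\Theta(a,c).
\]
Since $8^{N+2}>(c-b)/|E|$, this proves \eqref{eq_Cp}.
\end{proof}

\begin{lemma}
\label{lem_nec1}
If statement {\upshape(c)} of Theorem \ref{thm_main} holds, then $w$ satisfies the logarithmic condition.
\end{lemma}

\begin{proof}
Choose $B\ge2$ with $4\omega(1/B)\le c_0$. For each $Q\in\D$, there exists $y_Q\ge a_Q+B|Q|$ such that $|K(a_Q,y_Q)|\ge c_0/(B|Q|)$. By the size estimate, $y_Q\le a_Q+B'|Q|$, where $B'=BC_K/c_0$. Let $Q^*=(y_Q,y_Q+|Q|)$. For $x\in Q$ and $y\in Q^*$, the smoothness estimate gives $|K(x,y)-K(a_Q,y_Q)|\le c_0/(2B|Q|)$. So every bounded $\phi\ge0$ vanishing outside $Q^*$ satisfies
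\begin{equation}
\label{eq_lower}
|T\phi|\ge\frac{c_0}{2B|Q|}\int\phi\qquad\text{a.e.\ on }Q.
\end{equation}

Let $a<b<c$ and $E\subset(a,b)$ with $|E|>0$. Let $N$ be the largest integer such that $(B'+1)8^N|E|\le c-b$, and suppose that $N\ge1$. Take finitely many distinct intervals $Q_1,\dots,Q_n$ from $\Q_1\cup\dots\cup\Q_N$, listed in order of nondecreasing length. Then $Q_j^*\subset(a,c)$ for all $j$. Define
\[
\nu_j=\sum_{l\le j}\chi_{Q_l^*},\qquad \phi_j=\nu_j^{-2}\ \text{on }Q_j^*,\qquad \phi_j=0\ \text{elsewhere}.
\]
At each point, the nonzero numbers $\phi_j$ are distinct terms of the series $\sum_{r\ge1}r^{-2}$. Hence $\sum_j\phi_j\le2\chi_{(a,c)}$. If $l\le j$ and $Q_l^*$ meets $Q_j^*$, then $Q_l$ lies within distance $(B'+1)|Q_j|$ of $Q_j^*$. The Carleson condition therefore gives $\int_{Q_j^*}\nu_j\lesssim|Q_j|$. By Jensen's inequality, $\int\phi_j\gtrsim|Q_j|$, so $|T\phi_j|\gtrsim1$ a.e.\ on $Q_j$ by \eqref{eq_lower}.

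Let $E'$ be the set of points lying in $N$ of the intervals $Q_j$. Then $\sum_j|T\phi_j|^2\gtrsim N$ a.e.\ on $E'$. Let $f=\sum_j\epsilon_j\phi_j$, where the $\epsilon_j$ are independent random signs. By the Paley--Zygmund inequality, there is $c_1=c_1(T)>0$ such that, for a.e.\ $x\in E'$, we have $|Tf(x)|>c_1\sqrt N$ with probability at least $1/12$. So some choice of signs satisfies
\[
w(E')\le12\,w(\{|Tf|>c_1\sqrt N\})\lesssim N^{-p/2}\|M^+f\|_{L^p(w)}^p\lesssim N^{-p/2}\Theta(a,c).
\]
Exhausting $\Q_1\cup\dots\cup\Q_N$ by finite subfamilies, we get $w(E)\lesssim N^{-1/2}\Theta(a,c)$. Together with \eqref{eq_trivial}, which covers the case $N<1$, this is the logarithmic condition.
\end{proof}

The next lemma is contained in \cite{LMR}. We include its short proof, which uses the classical test function.

\begin{lemma}
\label{lem_nec2}
If \eqref{eq_FS} holds, then $w$ satisfies the logarithmic condition.
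\end{lemma}

\begin{proof}
Let $a<b<c$ and $E\subset(a,b)$ with $|E|>0$, and put
\[
f=\log^+\Bigl(\frac{c-b}{2|E|}M\chi_E\Bigr).
\]
This function is bounded and vanishes at distance greater than $(c-b)/2$ from $E$. The weak type estimate for $M$ gives $\|f\|_1\le c-b$. By the theorem of Coifman and Rochberg \cite{CR}, the $\mathrm{BMO}$ norm of $\log M\chi_E$ is at most an absolute constant. The same is then true of $f$, so $f^\sharp_+\lesssim1$. Also $f^\sharp_+\le M^+f$, which vanishes for $x\ge c$ and is at most $4(c-a)/(c-x)$ for $x\le2a-c$. Hence $f^\sharp_+\lesssim M^+\chi_{(a,c)}$, and \eqref{eq_FS} gives
\[
\Bigl(\log^+\frac{c-b}{2|E|}\Bigr)^pw(E)\le\int(M^+f)^pw\lesssim\Theta(a,c).
\]
Together with \eqref{eq_trivial}, this implies the logarithmic condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume (a), and let $W=[w]_{C_p^+}$. By Theorems \ref{thm_dom} and \ref{thm_sparse}, for $f\in L_c^\infty$ and all large $n$,
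\[
\|\chi_{(-2^n,2^n)}T_*f\|_{L^p(w)}\lesssim W\|M^+f\|_{L^p(w)}.
\]
Let $n\to\infty$. Using \eqref{eq_TT} and $|f|\le M^+f$ a.e., we obtain (b) with constant $C(T,p)W$.

If $0\le f\in L_c^\infty$, then Lemma \ref{lem_sharp} and Theorem \ref{thm_sparse} give
\[
\|M^+f\|_{L^p(w)}\le2\gamma^{-1}\|f^\sharp_+\|_{L^p(w)}+C(p)\gamma W\|M^+f\|_{L^p(w)}.
\]
The left-hand side is finite. Taking $\gamma$ to be a small multiple of $1/W$, we obtain (d) with constant $C(p)W$.

Since nondegenerate operators exist, (b) implies (c). By Lemmas \ref{lem_nec1} and \ref{lem_nec2}, each of (c) and (d) implies the logarithmic condition, which implies (a) by Lemma \ref{lem_improve}.
\end{proof}

\section{Examples}
\label{sec_ex}

In this section, we compare $C_p^+$ with the neighbouring classes and show that the bounds in Theorem \ref{thm_main} are optimal. The first example is a one-sided variant of a construction of Kahanp\"a\"a and Mejlbro \cite{KM}.

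\begin{example}
\label{ex1}
For $k\ge1$, let $I_k=(4^k,4^k+1)$ and $h_k=4^{k(1-p)}$, and put
\[
w=\chi_{(-\infty,0)}+\sum_{k\ge1}h_k\chi_{I_k}.
\]
We claim that $w\in C_p^+$, but $w\notin C_q^+$ for every $q>p$. Thus $w$ satisfies \eqref{eq_CF} and \eqref{eq_FS}, although Theorems \ref{thm_RT} and \ref{thm_LMR} do not apply to it.

Let $E\subset(a,b)$, $L=c-a$ and $d=c-b$. We show that $w(E)\lesssim(|E|/d)\Theta(a,c)$. If $a\le L$, then $w=1$ on $(a-2L,a-L)$, so $\Theta(a,c)\ge3^{-p}L$, while $w(E)\le|E|$. Suppose that $a>L$, so that $c<2a$. Then $E$ meets at most one $I_k$, and we may assume that there is a point $x\in E\cap I_k$. Since $w(E)\le h_k|E|$, it suffices to show that $\Theta(a,c)\gtrsim h_kd$. If $d<1$, this follows by integrating over $I_k\cap(x-d,x+d)$. If $d\ge1$, then, since $c<4^{k+1}$,
\[
\Theta(a,c)\ge\int_{-\infty}^0\frac{L^p}{(c-y)^p}\,dy=\frac{L^pc^{1-p}}{p-1}\gtrsim h_kd.
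\]

Now let $q>p$, $E=(a,b)=I_k$ and $c=b+d$, with $d$ fixed. Since $w\le1$ and $w=0$ on $(a/2,a)$, we have, as $k\to\infty$,
\[
\int(M^+\chi_{(a,c)})^qw\le h_k+C(q)(d+1)^q4^{k(1-q)}=(1+o(1))\,w(E).
\]
The $C_q^+$ condition would therefore give $1\le Cd^{-\epsilon}$ for every $d$, which is impossible.
\end{example}

\begin{example}
\label{ex2}
Let $w$ be as in Example \ref{ex1}, and let $v(x)=w(-x)$. Taking $c=2b-a$ in \eqref{eq_Cp} shows that $C_p^+\subset C_p$. Since $C_p$ is invariant under reflection, $v$ is a bounded $C_p$ weight. Let $E=(a,b)=-I_k$ and $c=b+d$, with $d$ fixed. To the left of $a$, we have $v\le h_k$, and $v=0$ on $(a-4^k,a)$. Hence
\[
\int(M^+\chi_{(a,c)})^pv=(1+o(1))\,v(E)\qquad\text{as }k\to\infty,
\]
so $v\notin C_p^+$. By Theorem \ref{thm_main}, inequality \eqref{eq_FS} fails for $v$, and so does \eqref{eq_CF} for every nondegenerate $T$.
\end{example}

\begin{example}
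\label{ex3}
For $0<\epsilon<\frac12$, let $w(x)=|x|^{\epsilon-1}$. Moving $E$ as close to the origin as possible shows that $w(E)\le2(|E|/|I|)^\epsilon w(I)$ for every interval $I$ and every $E\subset I$. Hence $[w]_{C_p^+}\le1/\epsilon$. Also,
\[
\Theta(-1,1)\lesssim\epsilon^{-1},\qquad \int_{-1}^0\Bigl(\log\frac1{|x|}\Bigr)^pw(x)\,dx=\Gamma(p+1)\,\epsilon^{-p-1}.
\]

Let $T$ have kernel $(y-x)^{-1+\mathrm i}$ for $y>x$, and let $f(y)=y^{-\mathrm i}\chi_{(0,1)}(y)$. For $-1<x<0$,
\[
Tf(x)=\int_0^1\frac{(1+|x|/y)^{\mathrm i}}{y+|x|}\,dy=\log\frac1{|x|}+O(1),
\]
because $|(1+|x|/y)^{\mathrm i}-1|\le\min(2,|x|/y)$. So, for small $\epsilon$, the constant in \eqref{eq_CF} is $\gtrsim1/\epsilon$.

Similarly, the functions $g_n=\min(n,\log^+(1/|x|))$ satisfy $(g_n)^\sharp_+\lesssim M^+\chi_{(-1,1)}$ uniformly in $n$, as in the proof of Lemma \ref{lem_nec2}. Letting $n\to\infty$, we see that the constant in \eqref{eq_FS} is $\gtrsim1/\epsilon$. Thus neither bound in Theorem \ref{thm_main} holds with a smaller power of $[w]_{C_p^+}$.
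\end{example}

\end{document}
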